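\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,esint}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{oss}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A classification result for the log-determinant equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal metrics on $\R^4$ with finite volume which are critical for the determinant of the conformal Laplacian, or of the squared Dirac operator, are shown to be round. A Harnack inequality and a local quantization theorem follow on every four-manifold.
\end{abstract}

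\maketitle

\section{Introduction}
\noindent This paper deals with the quasi-linear problem of fourth order
\begin{equation}\label{E1}
\left\{\begin{array}{ll}
\N(w):=\Delta^2 w+\tau \Delta(\Delta w+|\nabla w|^2)-2\tau\dv\big[(\Delta w+|\nabla w|^2)\nabla w\big]=\mu e^{4w} & \hbox{in }\R^4\\[2pt]
\int_{\R^4}e^{4w}<+\infty,
\end{array}\right.
\end{equation}
where $\tau,\mu\in\R$. It is the Euler--Lagrange equation of the regularized determinants of conformal geometry, written on a flat background. Solutions are taken in $W^{2,2}_{\rm loc}(\R^4)$, and we will see that they are smooth.

\medskip\noindent For $\mu>0$ and any $\tau$, round spheres provide the solutions
\begin{equation}\label{bubble}
w_{\lambda,p}(x)=\log\frac{2\lambda}{1+\lambda^2|x-p|^2}+\frac14\log\frac6\mu,\qquad \lambda>0,\ p\in\R^4,
\end{equation}
all of mass $\mu\int_{\R^4}e^{4w_{\lambda,p}}=16\pi^2$. We prove that there are no others, with no assumption on the behavior at infinity or on the sign of the scalar curvature.

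\begin{thm}\label{thm1}
Let $0<\tau<8$ and let $w$ solve \eqref{E1}. Then $\mu>0$ and $w=w_{\lambda,p}$ for some $\lambda>0$ and $p\in\R^4$.
\end{thm}

\begin{cor}\label{cor1}
If $\mu>0$, the volume condition in Theorem \ref{thm1} can be replaced by $w(x)\geq -C\log|x|$ for large $|x|$. In particular, it can be dropped when $e^{2w}|dx|^2$ has non-negative scalar curvature.
\end{cor}

\noindent Let us recall where \eqref{E1} comes from. On a four-manifold $(M,g)$ let $A_g=\frac12({\rm Ric}_g-\frac16R_g\,g)$ be the Schouten tensor, $J_g=\frac16R_g$ its trace and $E_g$ its trace-free part. Branson and \O rsted \cite{BrOr} computed the conformal variation of the log-determinant of a conformally covariant operator. It is a combination of three universal functionals, with coefficients $\gamma_1,\gamma_2,\gamma_3$ depending on the operator. Its critical metrics at fixed volume are those for which
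\begin{equation}\label{U}
U_g=-(1+\tau)\Delta_gJ_g+\frac32J_g^2-2|E_g|^2+\frac{2\gamma_1}{\gamma_2}|{\rm Weyl}_g|^2,\qquad \tau=\frac{12\gamma_3}{\gamma_2},
\end{equation}
is constant, see \cite{BCY,ChYa}; our $U_g$ is $2/\gamma_2$ times the usual one. The conformal Laplacian has $\tau=2$ and the square of the Dirac operator has $\tau=\frac7{11}$, so both are covered by Theorem \ref{thm1}. The transformation law is
\begin{equation}\label{law}
e^{4w}U_{e^{2w}g}=\N_g(w)+U_g,
\end{equation}
where $\N_g(w)$ is the expression in \eqref{E1}, computed with the metric $g$, minus $\dv_g(S_g\nabla w)$, and $S_g=2(1-\tau)J_g\,g-4A_g$. Hence \eqref{E1} says that $e^{2w}|dx|^2$ has finite volume and $U\equiv\mu$.

\medskip\noindent The model for Theorem \ref{thm1} is the theorem of Chen and Li \cite{ChLi} on the planar Liouville equation. For $\tau=0$ problem \eqref{E1} is the constant $Q$-curvature equation, and the statement is false. Lin \cite{Lin} obtained \eqref{bubble} under the further condition $w=o(|x|^2)$, while Chang and Chen \cite{ChCh} found solutions of every mass in $(0,16\pi^2)$. Theorem \ref{thm1} shows that an arbitrarily small $\tau>0$ destroys all these extra solutions. The statement also fails for certain $\tau<0$, by the examples of Gursky and Malchiodi \cite{GuMa}. For $\tau=-1$, which is the $\sigma_2$-equation, metrics of positive scalar curvature were classified in \cite{CGY3}.

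\medskip\noindent When $\tau>0$ there is no integral representation and no comparison principle, so moving planes are not available. The cubic part of $\N$ is $-2\tau\Delta_4$, and the $n$-Liouville equation $-\Delta_nu=e^u$ has been studied as a simplified version of \eqref{E1}, see the introduction of \cite{EsLu2}. Its solutions of finite mass were classified by Esposito \cite{Esp}, see also \cite{CEL}. The isoperimetric argument used there is tied to equations of second order. For the full operator, Esposito and Malchiodi \cite{EsMa} studied fundamental solutions and proved quantization and existence on closed manifolds in the range $0<\tau\leq2$, where the principal part of the functional is convex. They rely on global estimates and on a Pohozaev identity. On the closed sphere, Gursky \cite{Gur} proved that the round metrics are the only critical ones for the two operators above. To our knowledge, entire solutions had not been classified for any $\tau>0$.

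\medskip\noindent The general plan follows \cite{Esp}: estimates at infinity, a separate treatment of small masses, and a Pohozaev identity. In Section 2 we start from a Caccioppoli inequality with slowly varying test functions, of the kind used in \cite{DHM,EsMa}. From it we derive a one-sided Harnack inequality, which has no counterpart for $\tau=0$. In Section 3 we obtain scale-invariant bounds and compare $w$ with the functions $-b\log|x|$, as is done for fundamental solutions in \cite{EsMa}. The point is that for $b\geq2$ the comparison stays coercive beyond the convex range. In Section 4 we show that either the metric extends smoothly to $\mathbb S^4$, or $|x|^2e^{w}\to+\infty$. In both cases the scalar curvature turns out to be positive, and in Section 5 we conclude with the Obata-type identity of Gursky \cite{Gur}, V\'etois \cite{Vet} and Case \cite{Case}.

\medskip\noindent Theorem \ref{thm1} identifies the blow-up profiles of critical metrics, and in Section 6 we draw two consequences. Let $(M,g)$ be a connected four-manifold without boundary, not necessarily compact or complete, and consider
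\begin{equation}\label{E2}
\N_g(w)+F=Ve^{4w}\qquad\hbox{in }M,
\end{equation}
with $F\in L^\infty_{\rm loc}(M)$ and $V$ continuous and positive. For $F=U_g$ this is the problem of prescribing $U$.

\begin{thm}\label{thm2}
Let $0<\tau<8$. For every compact set $K\subset M$ and every $C_1>1$ there is $C_2$ such that all solutions of \eqref{E2} satisfy
$$\max_Kw+C_1\inf_Mw\leq C_2.$$
\end{thm}

\begin{thm}\label{thm3}
Let $0<\tau<8$ and let $w_k$ solve \eqref{E2} with data $F_k,V_k$. Assume that $F_k$ is bounded in $L^\infty_{\rm loc}(M)$, $V_k\to V>0$ locally uniformly and $\sup_k\int_MV_ke^{4w_k}dv_g<+\infty$. Along a subsequence, either $w_k$ converges in $C^3_{\rm loc}(M)$, or there is a finite, possibly empty, set $\Sigma$ such that $w_k\to-\infty$ locally uniformly in $M\setminus\Sigma$ and
$$V_ke^{4w_k}dv_g\rightharpoonup16\pi^2\sum_{p\in\Sigma}N_p\,\delta_p,\qquad N_p\in\{1,2,\dots\}.$$
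\end{thm}

\noindent These results correspond to those of Shafrir \cite{Sha}, Brezis--Merle \cite{BrMe} and Li--Shafrir \cite{LiSh} in the plane, and to those of Esposito--Lucia \cite{EsLu1} for $\Delta_n$. Theorem \ref{thm3} needs no control on the oscillation of $w_k$, and it is false for $\tau=0$ by \cite{ARS}. On a closed manifold, a critical metric $e^{2w}g$ of unit volume solves \eqref{E2} with $F=U_g$ and $V=\int_MU_g\,dv_g$. So Theorem \ref{thm3} extends the compactness proved in \cite{EsMa} for $\gamma_2/\gamma_3\geq6$.

\begin{cor}
Let $M$ be closed and $\gamma_2/\gamma_3>\frac32$. If $\int_MU_g\,dv_g$ is positive and is not an integer multiple of $16\pi^2$, the critical metrics of unit volume conformal to $g$ form a compact set in $C^\infty$.
\end{cor}

\noindent We do not know whether Theorem \ref{thm1} holds for $\tau\geq8$, see Remark \ref{R1}. In Theorem \ref{thm2} the value $C_1=1$ is left open, and $C_1<1$ is ruled out by \eqref{bubble}.

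\section{Some estimates}
\noindent From now on $0<\tau<8$. Set $H=\Delta w+\tau(\Delta w+|\nabla w|^2)$ and
\begin{align*}
\F_g(w)&=\nabla H-2\tau(\Delta w+|\nabla w|^2)\nabla w-S_g\nabla w,\\
\B_g(w,\psi)&=H\Delta\psi+2\tau(\Delta w+|\nabla w|^2)\langle\nabla w,\nabla\psi\rangle+S_g(\nabla w,\nabla\psi).
\end{align*}
We omit $g$ when it is Euclidean. Then $\N_g(w)=\dv\F_g(w)$ and
\begin{equation}\label{green}
\B_g(w,\psi)=\psi\,\N_g(w)+\dv\big(H\nabla\psi-\psi\F_g(w)\big).
\end{equation}
The equation $\N_g(w)=f$ means that $\int\B_g(w,\psi)dv_g=\int f\psi\,dv_g$ for all compactly supported $\psi\in W^{2,2}$. The measures $\B_gdv_g$, $\N_gdv_g$ and the fluxes of $\F_g$ do not change if $g$ is multiplied by a constant, or if a constant is added to $w$. The restriction on $\tau$ comes from the quadratic form
$$q_\tau(Y,X)=Y^2+\tau(Y+X)(Y+2X),$$
which has discriminant $\tau(\tau-8)$ and is therefore positive definite. We write $\En(w)=(\Delta w)^2+|\nabla w|^4$.

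\begin{lm}\label{cacc}
There are $\kappa\in(0,1)$ and $c,C>0$, depending only on $\tau$, with the following property. Let $\eta\geq0$ be smooth and let $h\in C^2(\R)$ satisfy $h'>0$ and $|h''|\leq\kappa h'$. Then, pointwise and for any metric $g$,
$$\B_g\big(w,\eta^4h(w)\big)\geq c\,\eta^4h'\En(w)-C\Big[|\nabla\eta|^4\Big(h'+\frac{h^4}{h'^3}\Big)+\eta^2(\Delta\eta)^2\frac{h^2}{h'}+\eta^4|S_g|^2h'\Big],$$
where $h$ and $h'$ are evaluated at $w$.
\end{lm}
\begin{proof}
The terms containing neither $S_g$ nor derivatives of $\eta$ add up to
$$\eta^4\big[h'q_\tau(\Delta w,|\nabla w|^2)+h''|\nabla w|^2H\big],$$
which is at least $2c\,\eta^4h'\En(w)$ if $\kappa$ is small. With $Z=\eta\,\En(w)^{1/4}$ and $\varrho=|h|/h'$, the other terms are bounded by
$$Ch'\Big[Z^3(1+\varrho)|\nabla\eta|+Z^2\varrho\big(\eta|\Delta\eta|+|\nabla\eta|^2\big)+\eta^2|S_g|\big(Z^2+Z\varrho|\nabla\eta|\big)\Big].$$
Young's inequality gives the result.
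\end{proof}

\noindent With $a=2/\kappa$, the lemma applies to all translates of
$$h_1(t)=\int_{-\infty}^t\frac{ds}{(a^2+s^2)^2},\qquad h_2(t)=-\int_t^{+\infty}\frac{ds}{(1+s_+^2/a^2)^2}.$$
Here $0<h_1\leq C$, $h_2<0$, $h_2'\leq1$, and $h_2(t)=t+h_2(0)$ for $t\leq0$. Moreover
\begin{equation}\label{h12}
h_1'+\frac{h_1^2}{h_1'}+\frac{h_1^4}{h_1'^3}\leq C(1+t_+^{12}),\qquad
\frac{h_2^2}{h_2'}\leq C(1+t_-^2),\qquad \frac{h_2^4}{h_2'^3}\leq C(1+t_-^4).
\end{equation}

\medskip\noindent In the rest of this section $D\subset\R^4$ is a bounded domain and $g$ is a smooth metric on $D$ with $\frac12|dx|^2\leq g\leq2|dx|^2$. Constants may depend on bounds for the derivatives of $g$. Smoothness of weak solutions is known \cite{CGY1,UhVi}, but we need an estimate which is linear in $w$.

\begin{lm}\label{reg}
Let $w\in W^{2,2}(D)$ solve $\N_g(w)=f\in L^3(D)$, and let $D'\Subset D$. There are $\alpha\in(0,1)$ and $C$, independent of $w$ and $f$, such that
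\begin{equation}\label{holder}
\|w\|_{C^{0,\alpha}(D')}\leq C\big(1+\|w\|_{L^4(D)}+\|f\|_{L^3(D)}^{1/2}\big).
\end{equation}
If $f\in L^\infty(D)$, then for every $p<\infty$ the norm $\|w\|_{W^{4,p}(D')}$ is bounded in terms of $\|w\|_{L^4(D)}$ and $\|f\|_{L^\infty(D)}$.
\end{lm}
\begin{proof}
Let $G=1+|\partial^2w|^2+|\partial w|^4$, with Euclidean derivatives. Lemma \ref{cacc} with $h(t)=t$ and the $L^2$-estimate for $\Delta_g$ give
\begin{equation}\label{G1}
\int_{D''}G\leq C\big(1+\|w\|^4_{L^4(D)}+\|f\|^2_{L^3(D)}\big)\qquad\hbox{for }D''\Subset D.
\end{equation}
Given $B_{2r}\subset D$ with $r\leq1$, choose an affine function $\ell$ so that $v=w-\ell$ and $\partial v$ have zero mean on $B_{2r}$. Let $\eta$ be a standard cut-off for $B_r\subset B_{2r}$. The positivity of $q_\tau$ and Young's inequality yield, as in Lemma \ref{cacc},
$$\B_g(w,\eta^4v)\geq c\,\eta^4\En(w)-C\big(1+|\partial\ell|^4+r^{-2}|\partial v|^2+r^{-4}v^2+r^{-4}v^4\big).$$
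By the Sobolev--Poincar\'e inequalities,
$$\fint_{B_{2r}}\big(r^{-2}|\partial v|^2+r^{-4}v^2\big)\leq C\Big(\fint_{B_{2r}}|\partial^2w|^{\frac43}\Big)^{\frac32},\qquad
|\partial\ell|^4+\fint_{B_{2r}}r^{-4}v^4\leq C\Big(\fint_{B_{2r}}|\partial w|^2\Big)^2.$$
We test the equation with $\eta^4v$, use $|fv|\leq f^2+r^{-4}v^2$, and apply the $L^2$-estimate for $\Delta_g$ to $v$. This gives
$$\fint_{B_{r/2}}G\leq C\Big(\fint_{B_{2r}}G^{\frac23}\Big)^{\frac32}+C\fint_{B_{2r}}f^2.$$
By Gehring's lemma \cite[Chapter V]{Gia}, for some $\epsilon>0$ the local $L^{1+\epsilon}$-norms of $G$ are bounded by the right-hand side of \eqref{G1}. Morrey's embedding then gives \eqref{holder}.

\medskip\noindent The equation has the form $(1+\tau)\Delta_g^2w=f+\dv\mathcal V$, with $|\mathcal V|\leq C|\nabla w|(1+|\nabla^2w|+|\nabla w|^2)$. If $w\in W^{2,p}_{\rm loc}$ with $2<p<4$, then $\mathcal V\in L^m_{\rm loc}$ with $\frac1m=\frac2p-\frac14$. Hence $w\in W^{3,m}_{\rm loc}\subset W^{2,\tilde p}_{\rm loc}$, where $\frac12-\frac1{\tilde p}=2(\frac12-\frac1p)$. Starting from $p=2+2\epsilon$, finitely many steps show that $\nabla w$ is locally bounded, and linear theory gives the last assertion.
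\end{proof}

\noindent By Trudinger's inequality, solutions of \eqref{E2} are therefore in $W^{4,p}_{\rm loc}$ for all $p<\infty$. Schauder estimates then apply, and solutions are smooth when the data are. The next result is the Harnack inequality mentioned in the Introduction.

\begin{pro}\label{harnack}
For every $K_0\geq1$ there is $\epsilon_0=\epsilon_0(\tau,K_0)>0$ with the following property. Assume that $|\N_g(w)|\leq K_0(1+e^{4w})$ in $D$ and that, for some $r_0>0$,
$$\int_{B_{r_0}(x)\cap D}e^{4w}dv_g\leq\epsilon_0\qquad\hbox{for all }x\in D.$$
Then for every compact set $D'\subset D$ there are $\theta\in(0,1)$ and $C$, independent of $w$, such that
$$\max_{D'}w\leq\theta\min_{D'}w+C.$$
In particular $\max_{D'}w\leq C/(1-\theta)$.
\end{pro}
\begin{proof}
Let $\eta$ be a cut-off supported in a ball of radius at most $r_0$, and set $I=\int\eta^4e^{(4+\kappa)w}$. Lemma \ref{cacc} with $h(t)=e^{\kappa t}$ gives
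\begin{equation}\label{exp}
\int\eta^4e^{\kappa w}|\nabla w|^4\leq C'I+C.
\end{equation}
Here and below $C'$ depends only on $\tau$ and $K_0$. The embedding $W^{1,1}_0\subset L^{4/3}$ and H\"older's inequality give
$$I^{\frac34}\leq C'\int\eta^2e^{(3+\frac34\kappa)w}\big(\eta|\nabla w|+|\nabla\eta|\big)
\leq C'I^{\frac12}\epsilon_0^{\frac14}\Big(\int e^{\kappa w}\big(\eta|\nabla w|+|\nabla\eta|\big)^4\Big)^{\frac14}.$$
Thus $I\leq C'\epsilon_0I+C$, and $I\leq C$ if $\epsilon_0$ is small. By \eqref{exp}, $e^{\kappa w/4}$ is bounded in $W^{1,4}_{\rm loc}(D)$. Hence $\N_g(w)$ is bounded in $L^3_{\rm loc}(D)$.

\medskip\noindent Fix smooth connected open sets with $D'\subset D_1\Subset D_2\Subset D$, and let $\zeta=(a^2+w^2)^{1/2}$. Lemma \ref{cacc} with $h=h_1$, together with \eqref{h12} and the bound on $\int_D e^{4w}$, gives $\int_{D_2}|\nabla\log\zeta|^4\leq C$. Define $N\geq1$ by $\log N=\fint_{D_2}\log\zeta$. By Trudinger's inequality,
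$$\int_{D_2}(\zeta/N)^p\leq C_p\qquad\hbox{for all }p\in\R.$$
The case $p=4$ and \eqref{holder} show that $\zeta/N$ is bounded in $C^{0,\alpha}(\overline{D_1})$. The case $p=-4/\alpha$ then shows that it is bounded away from zero, because $\int_{B_1}(\epsilon+|x|^\alpha)^{-4/\alpha}dx\to+\infty$ as $\epsilon\to0$. So $N/C\leq\zeta\leq CN$ in $D_1$.

If $N$ stays below a fixed constant, so does $|w|$ in $D_1$, and we are done. Otherwise $w$ does not vanish in $D_1$, and it is negative there by the volume bound. Hence $-CN\leq w\leq-N/(2C)$ in $D_1$, and the conclusion follows.
\end{proof}

\section{Behavior of $w$ at infinity}
\noindent In Sections 3 and 4, $w$ is a solution of \eqref{E1} and constants may depend on $w$.

\begin{pro}\label{scale}
We have $|x|e^{w(x)}\to0$ as $|x|\to+\infty$, and $|\nabla^jw(x)|\leq C_j|x|^{-j}$ for all $j\geq1$.
\end{pro}
\begin{proof}
Given $s\in\R$, use Lemma \ref{cacc} with $h=h_1(\cdot-s)$ and a cut-off for $B_R\subset B_{2R}$. By \eqref{h12},
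$$\int_{B_R\cap\{|w-s|\leq1\}}|\nabla w|^4\leq C+\frac C{R^4}\int_{B_{2R}}(w-s)_+^{12}\leq C+Ce^{-4s}R^{-4},$$
with $C$ independent of $s$ and $R$. Letting $R\to+\infty$ and summing over levels, we get
\begin{equation}\label{level}
\int_{\{|w-s|\leq k\}}|\nabla w|^4\leq Ck\qquad\hbox{for all }s\in\R,\ k\geq1.
\end{equation}
Let $v_r(y)=w(ry)+\log r$ in $D=\{\frac14<|y|<4\}$, and let $s_r$ be a median of $v_r$ in $D$. Apply the Sobolev--Poincar\'e inequality in $L^8(D)$ to the truncation of $v_r-s_r$ at height $k$. By \eqref{level} we find $|\{|v_r-s_r|>k\}|\leq Ck^{-6}$, so $v_r-s_r$ is bounded in $L^4(D)$.

Now $\N(v_r)=\mu e^{4v_r}$ and $\int_De^{4v_r}\to0$ as $r\to+\infty$. By Proposition \ref{harnack}, $v_r$ is locally bounded from above. Lemma \ref{reg} and Schauder estimates then bound $v_r-s_r$ in $C^j_{\rm loc}(D)$ for every $j$. Since $\int_De^{4v_r}\to0$, it follows that $v_r\to-\infty$ locally uniformly.
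\end{proof}

\noindent The flux of $\F(w)$ through $\partial B_r$ is
$$m(r)=\mu\int_{B_r}e^{4w},\qquad\hbox{and we set}\quad m=\lim_{r\to+\infty}m(r).$$
For $b\in\R$ the function $w_b=-b\log|x|$ solves $\N(w_b)=0$ in $\R^4\setminus\{0\}$, with flux
\begin{equation}\label{Phi}
\Phi(b)=4\pi^2b\,\big[2+\tau(b-1)(b-2)\big].
\end{equation}
In particular $\Phi(0)=0$ and $\Phi(2)=16\pi^2$. We write $r=|x|$, $\Omega_R=B_R\setminus B_1$, and $\bar\varphi(r)$ for the mean of a function $\varphi$ on $\partial B_r$.

\begin{pro}\label{comp}
Let $\varphi=w-w_b$ and $L\varphi=\Delta\varphi-\frac{2b}r\partial_r\varphi$. If $b\notin(0,2)$, or if $\tau\leq1$, there are $c,C>0$ such that for all $R>1$
\begin{equation}\label{compineq}
c\int_{\Omega_R}\big[(L\varphi)^2+|\nabla\varphi|^4\big]\leq\int_1^R\big(\Phi(b)-m(r)\big)\bar\varphi'(r)\,dr+C.
\end{equation}
\end{pro}
\begin{proof}
Let $\mathcal Q=\int_{\Omega_R}[\B(w,\varphi)-\B(w_b,\varphi)]$. By Proposition \ref{scale}, $\varphi-\bar\varphi$ is bounded for $r\geq1$, and on each sphere the integrals of $|H||\nabla\varphi|$ and $|\F|$ are bounded. Therefore \eqref{green} gives
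\begin{align*}
\mathcal Q&=\int_1^R\bar\varphi(r)\,m'(r)\,dr-\bar\varphi(R)\big(m(R)-\Phi(b)\big)+O(1)\\
&=\int_1^R\big(\Phi(b)-m(r)\big)\bar\varphi'(r)\,dr+O(1).
\end{align*}
It remains to bound $\mathcal Q$ from below. Set $X=|\nabla\varphi|^2$ and $\beta=b(b-2)$. Since $\Delta w+|\nabla w|^2=\beta r^{-2}+L\varphi+X$, we have
\begin{equation}\label{Q}
\mathcal Q=\int_{\Omega_R}\Big[(\Delta\varphi)^2+\tau(L\varphi+X)(L\varphi+2X)+\frac{2\tau\beta}{r^2}X\Big].
\end{equation}
In the coordinates $(t,\omega)\in\R\times\mathbb S^3$, $t=\log r$, let $\Delta_c=\partial_t^2+\Delta_\omega$. Then $r^2L\varphi=\Delta_c\varphi+2(1-b)\varphi_t$, and the integral of $\varphi_t\Delta_c\varphi$ reduces to bounded boundary terms. So
\begin{equation}\label{cyl}
\int_{\Omega_R}(L\varphi)^2dx=\iint\big[(\Delta_c\varphi)^2+4(1-b)^2\varphi_t^2\big]dt\,d\omega+O(1).
\end{equation}
The same computation with $b=0$ applies to $\Delta\varphi$, and hence
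\begin{equation}\label{swap}
\int_{\Omega_R}(\Delta\varphi)^2=\int_{\Omega_R}\Big[(L\varphi)^2-\frac{4\beta}{r^2}(\partial_r\varphi)^2\Big]+O(1).
\end{equation}

\noindent Assume first that $b\notin(0,2)$, that is $\beta\geq0$. In \eqref{Q} we keep only the fraction $\vartheta=\min\{1,\tau/2\}$ of $(\Delta\varphi)^2$ and use \eqref{swap}. Since $4\vartheta(\partial_r\varphi)^2\leq2\tau X$, we get
$$\mathcal Q\geq\vartheta\int_{\Omega_R}q_{\tau/\vartheta}(L\varphi,X)-C.$$
This is enough because $\tau/\vartheta=\max\{\tau,2\}<8$.

\medskip\noindent Assume now that $-1\leq\beta<0$ and $\tau\leq1$. By \eqref{Q} and \eqref{swap},
$$\mathcal Q\geq\int_{\Omega_R}q_\tau(L\varphi,X)\,dx-2\tau\iint|\nabla_\omega\varphi|^2dt\,d\omega-C.$$
The first positive eigenvalue of $\mathbb S^3$ is $3$, and $\iint\varphi_{tt}\Delta_\omega\varphi=\iint|\nabla_\omega\varphi_t|^2+O(1)$. With \eqref{cyl} this gives
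$$3\iint|\nabla_\omega\varphi|^2\leq\iint(\Delta_\omega\varphi)^2\leq\iint(\Delta_c\varphi)^2+C\leq\int_{\Omega_R}(L\varphi)^2dx+C.$$
Finally, $q_\tau(Y,X)-\frac23\tau Y^2=(1+\frac\tau3)Y^2+3\tau XY+2\tau X^2$ is positive definite for $\tau<\frac{24}{19}$.
\end{proof}

\section{Pohozaev identity}
\noindent Let $\mathcal L=\frac12(\Delta w)^2+\frac\tau2(\Delta w+|\nabla w|^2)^2$ and $\psi=1+\langle x,\nabla w\rangle$. Then $\B(w,\psi)=\dv(x\mathcal L)$ and $4\psi e^{4w}=\dv(xe^{4w})$, so \eqref{green} yields
\begin{equation}\label{poho}
\mathcal P(w,r):=\int_{\partial B_r}\big[r\mathcal L-H\partial_r\psi+\psi\langle\F(w),\tfrac xr\rangle\big]d\sigma=\frac{\mu r}4\int_{\partial B_r}e^{4w}d\sigma.
\end{equation}
The quantity $\mathcal P$ involves only derivatives of $w$ of order one to three, and $\mathcal P(w,r)=\mathcal P(w(r\,\cdot),1)$. For $w_b$ we have $\psi=1-b$, and a direct computation gives
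\begin{equation}\label{pohob}
\mathcal P(w_b,1)=-\pi^2\,b(b-2)\big[4+\tau+3\tau(b-1)^2\big].
\end{equation}

\begin{thm}\label{dich}
We have $\mu>0$, and one of the following holds:
\begin{itemize}
\item[(a)] the metric $e^{2w}|dx|^2$ extends smoothly to $\mathbb S^4=\R^4\cup\{\infty\}$;
\item[(b)] $\tau>1$ and $|x|^2e^{w(x)}\to+\infty$ as $|x|\to+\infty$.
\end{itemize}
\end{thm}
\begin{proof}
Proposition \ref{scale} has the following consequence. If
\begin{equation}\label{seq}
\int_{B_{2r_k}\setminus B_{r_k/2}}|\nabla(w-w_b)|^4\to0\qquad\hbox{for some sequence }r_k\to+\infty,
\end{equation}
then $w(r_k\,\cdot)$ converges to $w_b$ in $C^3$ near $\partial B_1$, up to additive constants.

\medskip\noindent\emph{Case 1: $m\notin(0,16\pi^2)$ or $\tau\leq1$.} By \eqref{Phi} we can choose $b$ with $\Phi(b)=m$, and with $b\notin(0,2)$ whenever $m\notin(0,16\pi^2)$. Then Proposition \ref{comp} applies. Since $\int_1^R|r\bar\varphi'|^4\frac{dr}r\leq C\int_{\Omega_R}|\nabla\varphi|^4$, Young's inequality gives
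\begin{equation}\label{olog}
\int_{\Omega_R}\big[(L\varphi)^2+|\nabla\varphi|^4\big]\leq C+C\int_1^R|m-m(r)|^{\frac43}\frac{dr}r=o(\log R).
\end{equation}
Hence \eqref{seq} holds, and $\varphi=o(\log|x|)$ by H\"older's inequality. The right-hand side of \eqref{poho} tends to zero by Proposition \ref{scale}. So $\mathcal P(w_b,1)=0$, and $b\in\{0,2\}$ by \eqref{pohob}. The value $b=0$ is incompatible with $|x|e^w\to0$. Thus $b=2$, $m=16\pi^2$ and $\mu>0$.

Now $e^{4w}\leq|x|^{-7}$ for large $|x|$, so $|m-m(r)|\leq Cr^{-3}$ and the integrals in \eqref{olog} are bounded in $R$. The Kelvin transform
$$\hat w(y)=w\Big(\frac y{|y|^2}\Big)-2\log|y|=\varphi\Big(\frac y{|y|^2}\Big)$$
solves $\N(\hat w)=\mu e^{4\hat w}$ in $\R^4\setminus\{0\}$ by \eqref{law}, and
$$\int_{B_1}\En(\hat w)=\int_{\R^4\setminus B_1}\big[(L\varphi)^2+|\nabla\varphi|^4\big]<+\infty.$$
Since $|\nabla\hat w|\leq C/|y|$ near $0$, the distributional Laplacian of $\hat w$ has no singular part, so $\hat w\in W^{2,2}(B_1)$. The space $C_c^\infty(B_1\setminus\{0\})$ is dense in $W_0^{2,2}(B_1)$, and hence the equation holds across the origin. By Lemma \ref{reg}, $\hat w$ is smooth. This is (a).

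\medskip\noindent\emph{Case 2: $0<m<16\pi^2$ and $\tau>1$.} Here $\mu>0$, and we take $b=2$. Property \eqref{seq} cannot hold, for it would give $m=\lim m(r_k)=\Phi(2)$. Therefore $\int_{\Omega_R}|\nabla\varphi|^4\geq c\log R$ for large $R$. Since $|\bar\varphi'|\leq C/r$, inequality \eqref{compineq} gives
$$c\log R\leq(16\pi^2-m)\,\bar\varphi(R)+o(\log R).$$
Thus $\varphi=w+2\log|x|\to+\infty$, which is (b).
\end{proof}

\begin{oss}\label{R1}
For $\tau\geq8$ the function $\Phi$ has a zero $b\in(1,2)$. Then $w_b$ is an unbounded distributional solution of $\N(w)=0$ in the whole of $\R^4$, and the form $q_\tau$ is no longer positive definite. So $\tau=8$ is the natural limit of the estimates in Section 2.
\end{oss}

\section{An Obata argument}
\noindent In this section $g=e^{2w}|dx|^2$, $J=J_g$, $E=E_g$ and $\delta=1+\tau$. By \eqref{U}, equation \eqref{E1} reads
\begin{equation}\label{geo}
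-\delta\Delta_gJ+\frac32J^2-2|E|^2=\mu.
\end{equation}

\begin{lm}\label{pos}
If $w$ solves \eqref{E1}, then $J>0$.
\end{lm}
\begin{proof}
Assume first that $\tau>1$. By \eqref{geo} and $\mu>0$,
$$-\Delta_gJ+J^2=\Big(1-\frac3{2\delta}\Big)J^2+\frac{2|E|^2+\mu}\delta>0,$$
and $-\Delta_g+J$ is the conformal Laplacian of $g$. In case (a) of Theorem \ref{dich} this inequality extends to $\mathbb S^4$. Write $g=e^{2\tilde w}g_0$, with $g_0$ the unit round metric. Then $(-\Delta_{g_0}+2)(e^{\tilde w}J)>0$, so $J>0$. In case (b), the function $e^wJ=-e^{-w}(\Delta w+|\nabla w|^2)$ is strictly superharmonic in $\R^4$. It tends to zero at infinity by Proposition \ref{scale}, so again $J>0$.

\medskip\noindent Assume now that $\tau\leq1$, so that (a) holds. We combine the convexity observed in \cite{ChYa} with a continuity argument in the spirit of \cite{CGY2}. For $t\in[0,1]$ let $f_t=6(1-t)+t\mu e^{4\tilde w}$. This function is positive and has integral $16\pi^2$ on $(\mathbb S^4,g_0)$. Let $P=\Delta_{g_0}^2-2\Delta_{g_0}$ be the Paneitz operator. On the functions $v\in W^{2,2}(\mathbb S^4)$ with zero mean, consider
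$$I_t(v)=\frac12\int vPv+\frac\tau2\int\big(\Delta v+|\nabla v|^2-2\big)^2+\int(6-f_t)v,$$
where everything refers to $g_0$. Its critical points solve $\N_{g_0}(v)+6=f_t$. It is coercive and weakly lower semicontinuous.

Let $v$ be smooth and $\tilde g=e^{2v}g_0$. The conformal covariance of $P$ and Bochner's formula give
$$\int\psi P\psi=\int\big[2|\nabla^2\psi|^2-(\Delta\psi)^2+4J_{\tilde g}|\nabla\psi|^2\big]dv_{\tilde g},$$
where the derivatives in integrals against $dv_{\tilde g}$ are those of $\tilde g$. Therefore
\begin{align*}
I_t''(v)[\psi,\psi]&=\int\psi P\psi+\tau\int\big[(\Delta\psi)^2-2J_{\tilde g}|\nabla\psi|^2\big]dv_{\tilde g}\\
&=\Big(1-\frac\tau2\Big)\int\psi P\psi+\tau\int\Big[|\nabla^2\psi|^2+\frac12(\Delta\psi)^2\Big]dv_{\tilde g}\geq\frac12\int\psi P\psi.
\end{align*}
By density, $I_t$ is strictly convex. So it has exactly one critical point $v_t$, which is smooth by Lemma \ref{reg} and is non-degenerate. The implicit function theorem and uniqueness show that $t\mapsto v_t$ is continuous in $C^{4,\alpha}$. Moreover $v_0=0$, and $v_1-\tilde w$ is constant.

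The metrics $g_t=e^{2v_t}g_0$ have $U_{g_t}=f_te^{-4v_t}>0$. By \eqref{U}, $J_{g_t}$ cannot have a minimum equal to zero. Since $J_{g_0}=2$, we conclude that $J_{g_1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u=e^w$. In this proof derivatives and norms are those of $g$. Since $u^{-2}g$ is flat, we have $\nabla^2u=-uA_g+\frac{|\nabla u|^2}{2u}g$. Together with the Bianchi identity, this gives
$$\Delta u=\frac{2|\nabla u|^2}u-uJ,\qquad\nabla\Delta u=-4E\nabla u-2J\nabla u-u\nabla J,\qquad\dv E=\frac34\nabla J,$$
and hence
\begin{equation}\label{divJE}
\dv(JE\nabla u)=E(\nabla J,\nabla u)+\frac34J\langle\nabla J,\nabla u\rangle-uJ|E|^2.
\end{equation}
Consider the vector field
$$\mathcal Z=\delta\,\Delta u\,\nabla J+\Big(\mu-\frac32J^2\Big)\nabla u+\Big(4+\frac83\delta\Big)JE\nabla u.$$
In $\dv\mathcal Z$ the coefficient of $\Delta u$ equals $-2|E|^2$ by \eqref{geo}, and the multiples of $J\langle\nabla J,\nabla u\rangle$ cancel. We obtain the pointwise form of the identity in \cite{Gur,Vet,Case}:
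\begin{equation}\label{obata}
-\dv\mathcal Z=\delta u|\nabla J|^2+\frac43(\delta-3)E(\nabla J,\nabla u)+\frac4u|\nabla u|^2|E|^2+\Big(2+\frac83\delta\Big)uJ|E|^2.
\end{equation}
For $1<\delta<9$ we have $(\delta-3)^2<9\delta$, so the first three terms have a non-negative sum. Thus $-\dv\mathcal Z\geq2uJ|E|^2$.

\medskip\noindent In case (a) of Theorem \ref{dich}, $u=|y|^2e^{\hat w(y)}$ is smooth at $\infty$. So $\mathcal Z$ is smooth on $\mathbb S^4$, and $\dv\mathcal Z$ has integral zero.

In case (b), set $\ell=|x|u$. For large $|x|$, Proposition \ref{scale} gives $\ell\leq1$, $|\nabla^jA_g|\leq C\ell^{-2-j}$ and $|\nabla^ju|\leq Cu\ell^{-j}$. Hence $|\mathcal Z|\leq Cu\ell^{-5}$, while the area of the sphere $\partial B_R$ is comparable to $\ell^3$. The flux of $\mathcal Z$ through $\partial B_R$ is then at most $C\max_{\partial B_R}(R^2u)^{-1}$, which tends to zero.

\medskip\noindent In both cases $\int uJ|E|^2dv_g=0$, and $E=0$ by Lemma \ref{pos}. Equivalently, the Euclidean Hessian of $e^{-w}$ is a multiple of the identity at every point. So $e^{-w}=a_0+\langle a_1,x\rangle+a_2|x|^2$. Positivity and finite volume force $a_2>0$, so $g$ is round, and \eqref{geo} fixes its radius. This is \eqref{bubble}.
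\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Fix a smooth function $0\leq\chi\leq1$ with $\chi=1$ in $(-\infty,1]$ and $\chi=0$ in $[2,+\infty)$. For large $T$ let $\eta=\chi(T^{-1}\log|x|)$. Then $\int|\nabla\eta|^4\leq CT^{-3}$ and $\int(\Delta\eta)^2\leq CT^{-1}$, and $(w-T)_-\leq CT$ on the support of $\eta$. Lemma \ref{cacc} with $h=h_2(\cdot-T)$ and \eqref{h12} give
$$\mu\int\eta^4(T-w)_+e^{4w}\leq-\int\B\big(w,\eta^4h_2(w-T)\big)\leq CT.$$
Dividing by $T$ and using Fatou's lemma, we see that the volume is finite. Finally, if $J\geq0$ then $e^w$ is superharmonic, so $e^w\geq c|x|^{-2}$ for $|x|\geq1$.
\end{proof}

\section{Harnack inequality and quantization}
\noindent We need a class of sequences which is stable under blow-up. So we consider solutions of
\begin{equation}\label{Ek}
\N_{g_k}(w_k)+F_k=V_ke^{4w_k},
\end{equation}
where $g_k\to g$ in $C^\infty_{\rm loc}$, $F_k$ is bounded in $L^\infty_{\rm loc}$, and $V_k\to V>0$ locally uniformly. Given points $x_k\to p$, we use $g_k$-normal coordinates $x$ centered at $x_k$. If $r_k\to0$, the rescaled functions
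$$v_k(y)=w_k(r_ky)+\log r_k$$
are in the same class on every ball of $\R^4$, with limit metric $|dy|^2$ and limit potential $V(p)$.

We call $(x_k,r_k)$ a \emph{bubble} if $v_k$ is bounded in $L^\infty_{\rm loc}(\R^4)$. By Lemma \ref{reg} we may then assume that $v_k\to v$ in $C^3_{\rm loc}(\R^4)$, with $\N(v)=V(p)e^{4v}$. By Theorem \ref{thm1},
\begin{equation}\label{masses}
V(p)\int_{\R^4}e^{4v}\in\{16\pi^2,+\infty\}.
\end{equation}
The next lemma turns \eqref{masses} into decay, with no information on what happens between the two scales.

\begin{lm}\label{neck}
Let $(x_k,r_k)$ be a bubble and let $\rho>0$ be so small that the normal coordinates cover $B_{3\rho}$. For every $\epsilon\in(0,1)$ there is $R$ such that, for large $k$,
$$\min_{r\leq|x|\leq2r}w_k+\log r\leq-(1-\epsilon)\log\frac r{r_k}\qquad\hbox{whenever }Rr_k\leq r\leq\rho.$$
\end{lm}
\begin{proof}
Let $\sigma>0$ be small. By \eqref{masses} there is $R_0>1$ with $V(p)\int_{B_{R_0}}e^{4v}>16\pi^2-\sigma$. Below, $C_\sigma$ may depend on $\sigma$ and $R_0$, while $c$ and $C$ do not. We take as background the nearly flat metric $\hat g=|x|^{-4}g_k$, and set
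$$\varphi=w_k+2\log|x|-\log r_k,\qquad\hbox{so that}\quad\varphi(r_ky)=v_k(y)+2\log|y|.$$
By \eqref{law},
\begin{equation}\label{cocycle}
\N_{\hat g}(\varphi)\,dv_{\hat g}=\big[\N_{g_k}(w_k)-\N_{g_k}(-2\log|x|)\big]dv_{g_k}.
\end{equation}
On an annulus of radius $s$, the rescaled metric $g_k$ is Euclidean up to $O(s^2)$ in every $C^j$-norm. It follows that
\begin{equation}\label{errors}
\N_{\hat g}(\varphi)\,dv_{\hat g}\geq-C|x|^{-2}dx,\qquad|S_{\hat g}|^2dv_{\hat g}\leq C\,dx.
\end{equation}

\noindent We claim that the flux of $\F_{\hat g}(\varphi)$ through a sphere $|x|=s$ equals that of $\F_{g_k}(w_k)-\F_{g_k}(-2\log|x|)$. Indeed, \eqref{cocycle} holds for an arbitrary function $\varphi$, so the difference of the two fluxes is independent of $s$. It vanishes if $\varphi=0$ near one sphere, and we can modify $\varphi$ in this way far from the given sphere. This proves the claim. Consequently the flux through $|x|=R_0r_k$ converges to $V(p)\int_{B_{R_0}}e^{4v}-\Phi(2)$, and it exceeds $-\sigma$ for large $k$.

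\medskip\noindent Let $\Lambda=\log(r/r_k)$ and $T=\epsilon\Lambda$. If the conclusion fails at $r$, then $\varphi>T$ for $r\leq|x|\leq2r$. Let $\eta$ be a cut-off for $B_r\subset B_{2r}$, and set
$$\psi=\eta^4h_2(\varphi-T)\leq0,\qquad\Omega=\{R_0r_k<|x|<2r\},\qquad I=\int_{R_0r_k<|x|<r}|\nabla\psi|^4dx.$$
For $r\leq|x|\leq2r$ we have $|\psi|\leq C$. By H\"older's inequality, the spherical means of $\psi$ satisfy
\begin{equation}\label{means}
|\bar\psi(s)|\leq C+C\Big(\log\frac rs\Big)^{\frac34}I^{\frac14}\qquad\hbox{for }R_0r_k\leq s\leq r.
\end{equation}
In particular $\int_\Omega|\psi||x|^{-2}dx\leq C(1+I^{1/4})$. On the inner sphere, for large $\Lambda$, we have $|\psi+T|\leq C_\sigma$, and the derivatives of $\varphi(r_k\,\cdot)$ up to order three are bounded by $C_\sigma$. So \eqref{green}, \eqref{errors} and the bound on the flux give
$$\int_\Omega\B_{\hat g}(\varphi,\psi)\,dv_{\hat g}\leq\sigma T+C_\sigma+CI^{\frac14}.$$
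On the other hand, $\varphi>T$ wherever $\nabla\eta\neq0$, and $(h_2')^4\leq h_2'$. By Lemma \ref{cacc}, \eqref{h12} and \eqref{errors}, the left-hand side is at least $cI-C$. Hence $I\leq C\sigma\Lambda+C_\sigma$. Now \eqref{means} at $s=R_0r_k$ yields
$$\epsilon\Lambda\leq C\sigma^{\frac14}\Lambda+C_\sigma\Lambda^{\frac34}.$$
We fix $\sigma$ with $C\sigma^{1/4}\leq\epsilon/2$. This bounds $\Lambda$ from above, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $\max_Kw_k+C_1\inf_Mw_k\to+\infty$ for a sequence of solutions. Then $\max_Kw_k\to+\infty$. Choose $d_0>0$ so that the closed $d_0$-neighborhood of $K$ is compact, and let $d=d_0-{\rm dist}(\cdot,K)$. Let $x_k$ maximize $d\,e^{w_k}$ in this neighborhood, and set $r_k=e^{-w_k(x_k)}$. Then $w_k(x_k)\geq\max_Kw_k$ and $d(x_k)/r_k\to+\infty$. Moreover $v_k(0)=0$, and $v_k\leq\log2$ for $|y|\leq d(x_k)/(2r_k)$.

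By Proposition \ref{harnack}, $(x_k,r_k)$ is a bubble along a subsequence. Lemma \ref{neck} with $r=\rho$ gives
$$\inf_Mw_k\leq-(1-\epsilon)\,w_k(x_k)+C.$$
Choosing $\epsilon$ with $C_1(1-\epsilon)\geq1$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We prove the statement for solutions of \eqref{Ek}, passing to subsequences when needed. Let $\nu$ be the weak limit of $V_ke^{4w_k}dv_{g_k}$ and let $\Sigma$ be its set of atoms. By Proposition \ref{harnack}, $w_k$ is bounded from above near any point $p$ with $\nu(\{p\})<\epsilon_0V(p)$, where $\epsilon_0$ is locally uniform. So $\Sigma$ is locally finite and $M\setminus\Sigma$ is connected. By the same proposition, either $w_k$ is locally bounded in $M\setminus\Sigma$, or $w_k\to-\infty$ locally uniformly there. If $\Sigma=\emptyset$, we conclude by Lemma \ref{reg}.

\medskip\noindent\emph{Step 1: if $\Sigma\neq\emptyset$, then $w_k\to-\infty$ outside $\Sigma$, $\nu$ is purely atomic, and each atom has mass at least $16\pi^2$.}

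Let $p\in\Sigma$, and let $\overline B$ be a small closed ball around $p$ containing no other atom. Fix $0<\epsilon_1<\min\{\epsilon_0,\nu(\{p\})/V(p)\}$. Define $r_k$ and $x_k\in\overline B$ by
$$\max_{x\in\overline B}\int_{B_{r_k}(x)}e^{4w_k}dv_{g_k}=\int_{B_{r_k}(x_k)}e^{4w_k}dv_{g_k}=\epsilon_1.$$
Then $r_k\to0$ and $x_k\to p$. Proposition \ref{harnack} applies to $v_k$ on every ball. Since $\max_{\overline{B_1}}v_k\geq-C$, it shows that $(x_k,r_k)$ is a bubble. Its mass is finite, so it equals $16\pi^2$ by \eqref{masses}. Lemma \ref{neck} with $r=\rho$ small shows that $w_k$ is not locally bounded in $M\setminus\Sigma$. This proves Step 1, and in particular $\Sigma$ is finite.

\medskip\noindent\emph{Step 2: each atom has mass in $16\pi^2\mathbb N$.}

We argue by induction on $j\geq1$. Assume the claim for all atoms of mass less than $16\pi^2j$ of all sequences in the class \eqref{Ek}. For $j=1$ there are no such atoms, by Step 1. Let $\nu(\{p\})<16\pi^2(j+1)$, and let $(x_k,r_k)$ be the bubble of Step 1. Choose $i_k\to+\infty$ so that $2^{i_k}r_k\to0$ and the mass in $B_{2^{i_k}r_k}(x_k)$ tends to $\nu(\{p\})$. For $0\leq i<i_k$ let
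$$A_i=\{2^ir_k\leq|x|<2^{i+1}r_k\}.$$
Call $i$ \emph{bad} if the integral of $e^{4w_k}$ over $\{2^{i-1}r_k<|x|<2^{i+2}r_k\}$ exceeds $\epsilon_0$. The number of bad indices is bounded. If $i$ is large and not bad, we apply Proposition \ref{harnack} after rescaling, together with Lemma \ref{neck} for $\epsilon=\frac12$. This gives
\begin{equation}\label{decay}
\int_{A_i}V_ke^{4w_k}dv_{g_k}\leq C\,2^{-2\theta i}.
\end{equation}

\noindent Along a subsequence, every bad index stays at bounded distance from $0$ or from one of finitely many sequences $i_k^1,\dots,i_k^l$. These tend to $+\infty$ and have diverging differences. For $n=1,\dots,l$, rescale $w_k$ around $x_k$ by $s_k^n=2^{i_k^n}r_k$, and let $\nu_n$ be the limit measure on $\R^4$. Its total mass is at most $\nu(\{p\})$. Since $r_k/s_k^n\to0$, it has an atom of mass at least $16\pi^2$ at the origin. By Step 1, $\nu_n$ is purely atomic, and its other atoms have mass less than $16\pi^2j$. By the inductive assumption, $\nu_n(\R^4\setminus\{0\})$ is an integer multiple of $16\pi^2$.

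For fixed large $R$ and for large $k$, the ball $\{|x|<Rr_k\}$ and the annuli $\{s_k^n/R<|x|<Rs_k^n\}$ are disjoint, and they shrink to $p$. By \eqref{decay}, they contain all the mass of $B_{2^{i_k}r_k}(x_k)$ except for at most $CR^{-2\theta}$. Letting $k\to+\infty$ and then $R\to+\infty$, we find
$$\nu(\{p\})=16\pi^2+\sum_{n=1}^l\nu_n(\R^4\setminus\{0\})\in16\pi^2\mathbb N.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} Adimurthi, F. Robert, M. Struwe, \emph{Concentration phenomena for Liouville's equation in dimension four}, J. Eur. Math. Soc. 8 (2006), 171--180.

\bibitem{BCY} T. Branson, S.-Y. A. Chang, P. Yang, \emph{Estimates and extremals for zeta function determinants on four-manifolds}, Comm. Math. Phys. 149 (1992), 241--262.

\bibitem{BrOr} T. Branson, B. \O rsted, \emph{Explicit functional determinants in four dimensions}, Proc. Amer. Math. Soc. 113 (1991), 669--682.

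\bibitem{BrMe} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{Case} J. S. Case, \emph{The Obata--V\'etois argument and its applications}, J. Reine Angew. Math. 815 (2024).

\bibitem{ChCh} S.-Y. A. Chang, W. Chen, \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dynam. Systems 7 (2001), 275--281.

\bibitem{CGY1} S.-Y. A. Chang, M. Gursky, P. Yang, \emph{Regularity of a fourth order nonlinear PDE with critical exponent}, Amer. J. Math. 121 (1999), 215--257.

\bibitem{CGY2} S.-Y. A. Chang, M. Gursky, P. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002), 709--787.

\bibitem{CGY3} S.-Y. A. Chang, M. Gursky, P. Yang, \emph{An a priori estimate for a fully nonlinear equation on four-manifolds}, J. Anal. Math. 87 (2002), 151--186.

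\bibitem{ChYa} S.-Y. A. Chang, P. Yang, \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. 142 (1995), 171--212.

\bibitem{ChLi} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{CEL} G. Ciraolo, P. Esposito, X. Li, \emph{On the classification of solutions to a class of $N$-Liouville equations in $\R^N$}, arXiv:2604.10050.

\bibitem{DHM} G. Dolzmann, N. Hungerb\"uhler, S. M\"uller, \emph{Uniqueness and maximal regularity for nonlinear elliptic systems of $n$-Laplace type with measure valued right hand side}, J. Reine Angew. Math. 520 (2000), 1--35.

\bibitem{Esp} P. Esposito, \emph{A classification result for the quasi-linear Liouville equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 781--801.

\bibitem{EsLu1} P. Esposito, M. Lucia, \emph{Harnack inequalities and quantization properties for the $n$-Liouville equation}, Calc. Var. Partial Differential Equations 63 (2024).

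\bibitem{EsLu2} P. Esposito, M. Lucia, \emph{Blow-up profile decomposition and optimal Harnack inequalities for the $n$-Liouville equation}, arXiv:2611.18941.

\bibitem{EsMa} P. Esposito, A. Malchiodi, \emph{Critical metrics for log-determinant functionals in conformal geometry}, J. Differential Geom. 126 (2024).

\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Ann. of Math. Stud. 105, Princeton University Press, 1983.

\bibitem{Gur} M. Gursky, \emph{Uniqueness of the functional determinant}, Comm. Math. Phys. 189 (1997), 655--665.

\bibitem{GuMa} M. Gursky, A. Malchiodi, \emph{Non-uniqueness results for critical metrics of regularized determinants in four dimensions}, Comm. Math. Phys. 315 (2012), 1--37.

\bibitem{LiSh} Y.-Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

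\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{Sha} I. Shafrir, \emph{A $\sup+\inf$ inequality for the equation $-\Delta u=Ve^u$}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 159--164.

\bibitem{UhVi} K. Uhlenbeck, J. Viaclovsky, \emph{Regularity of weak solutions to critical exponent variational equations}, Math. Res. Lett. 7 (2000), 651--656.

\bibitem{Vet} J. V\'etois, \emph{Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds}, Potential Anal. 61 (2024).

\end{thebibliography}

\end{document}
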